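\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}

\title[Polynomials counting alternating sign trapezoids]{On the integer roots of some polynomials enumerating alternating sign trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The column sums of an alternating sign trapezoid are recorded by a centred Catalan set $S$. The number $w_l(S)$ of trapezoids with a given set is a polynomial in the length $l$ of the base, and Aigner conjectured that it has the factor $\prod_i(l+1+3i)_{k-2i}$ exactly when $S$ contains $-k,\ldots,k$.

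We prove the conjectured factorization for every $k$, multiplicities included. It is the case $r=k$ of a factorization valid for all sets containing $-k,\ldots,r$, and for $r\geq 3k-2$ we show that our factor is the greatest common divisor of the corresponding polynomials. We obtain the converse implication of the conjecture for $k\leq3$; for larger $k$ we prove only a weaker form of it.
\end{abstract}

\maketitle

\section*{Introduction}

Alternating sign triangles were introduced by Ayyer, Behrend and Fischer~\cite{ABF}, who showed that they are equinumerous with alternating sign matrices. Aigner~\cite{Aigner} extended them to trapezoids with a base of length $l$, and sorted these according to a Catalan object $S$ which encodes the column sums. He proved that the resulting numbers $w_l(S)$ are polynomials in $l$.

The situation resembles that of Fully Packed Loop configurations with nested arches. There, Fonseca and Nadeau~\cite{FN} conjectured a combinatorial rule for the negative integer roots of the counting polynomials and for their multiplicities, and they established the root $-1$. Aigner asked for a similar description of the roots of $w_l(S)$, and proposed an explicit factor whose degree is about $k^2/4$ when $S$ contains $-k,\ldots,k$ (Conjecture~\ref{conj:aigner}). As far as we know, only the first values of $k$ have been treated. Later work such as~\cite{FischerAST,Hoeng} is directed at generating functions in which $S$ is summed over.
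\medskip

In this article we prove that the factor is present for all $k$, and we find a larger one when $S$ contains $-k,\ldots,r$ with $r>k$ (Theorem~\ref{th:main}). We show that the result is optimal when $r$ is large (Theorem~\ref{th:gcd}). Aigner's conjecture also has a converse part, which we prove for $k\leq 3$ (Theorem~\ref{th:converse}). \emph{For $k\geq4$ the converse is not proved here}; Theorem~\ref{th:gcd} gives only a weaker statement.

Our starting point is the idea used in~\cite{FN} for the root $-1$. The value at a negative integer is lifted to a function of several variables obeying a wheel condition, and the vanishing is detected after one variable has been eliminated. To reach the other roots we add a second ingredient: each factor $l+p$ comes from a polynomial invariant under the six cross-ratio substitutions. The multiplicities are dimensions of spaces of such invariants, which explains the number $3$ in the conjecture.
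\medskip

The article is organized as follows. Section~\ref{sec:defi} contains the definitions, and Section~\ref{sec:poly} gives a multivariate expression for $w_l(S)$. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:stair} computes the function attached to an interval of $S$, and Section~\ref{sec:roots} proves the factorization. Section~\ref{sec:converse} deals with optimality and with the converse. Some examples are listed in Appendix~\ref{app:ex}.

\section{Definitions}\label{sec:defi}

We write $\lb a,b\rb=\{a,a+1,\ldots,b\}$ and $(a)_j=a(a+1)\cdots(a+j-1)$.

\subsection{Centred Catalan sets}
A \emph{centred Catalan set} of size $n+1$ is a subset $S\subseteq\lb -n,n\rb$ with $n+1$ elements such that $|S\cap\lb -i,i\rb|\geq i+1$ for $0\leq i\leq n$. The letter $S$ always denotes such a set. Its \emph{Motzkin path} has steps $|S\cap\{-i,i\}|-1$ for $i=1,\ldots,n$.

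\subsection{Alternating sign trapezoids}
Let $l\geq1$. An \emph{$(n,l)$-trapezoid} is an array with entries in $\{-1,0,1\}$ whose $i$th row from the bottom, $1\leq i\leq n$, occupies the columns $\lb 1-i,l+i-1\rb$. It is subject to the following conditions:
\begin{itemize}
\item nonzero entries alternate in sign along rows and columns;
\item every row has sum $1$, and the columns $1,\ldots,l-1$ have sum $0$;
\item the topmost nonzero entry of a column, if there is one, is $1$.
\end{itemize}
The set of a trapezoid consists of $0$, of the integers $-i$ such that column $1-i$ has sum $1$, and of the integers $i$ such that column $l+i-1$ has sum $1$, where $i\geq1$. It is a centred Catalan set of size $n+1$.

\begin{defi}[$w_l(S)$]
We let $w_l(S)$ be the number of $(n,l)$-trapezoids whose set is $S$. By convention $w_l(\{0\})=1$.
\end{defi}

Reflecting the arrays shows that $w_l(S)=w_l(-S)$.

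\section{Trapezoids with a given set and polynomials}\label{sec:poly}

The formula of this section is a multivariate form of the one in~\cite{Aigner}, which rests on Fischer's operator formula~\cite{FischerMT}. We include a proof, since we need the intermediate steps.

\subsection{A product of symmetric functions}
We use a shuffle product in the sense of Feigin and Odesskii~\cite{FO}. All functions are symmetric and meromorphic near $(1,\ldots,1)$, and $x^l=\exp(l\log x)$ for complex $l$. If $F$ and $G$ have $a$ and $b$ variables, we set
\[
F*G=\sum_{\substack{L\sqcup R=\lb1,a+b\rb\\ |L|=a}}F\big((x_i)_{i\in L}\big)\,G\big((x_j)_{j\in R}\big)\prod_{i\in L,\,j\in R}\zeta(x_i,x_j),
\qquad \zeta(x,x')=\frac{1-x+xx'}{x'-x}.
\]
This product is associative. It preserves holomorphy, because a symmetric function cannot have a simple pole along $x_i=x_j$. For a function $\varphi$ of one variable we write $[\varphi]F=F\prod_i\varphi(x_i)$, so that $[\varphi](F*G)=[\varphi]F*[\varphi]G$. As a factor, $1$ denotes the constant function of one variable. One computes
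\begin{equation}\label{eq:small}
1*1=1,\qquad 1*x=1+x_1x_2,\qquad x*1=-(1-x_1)(1-x_2).
\end{equation}
We need three more properties.

\emph{Mirror symmetry.} Since $\zeta(1/x,1/x')=\zeta(x',x)$, inverting all the variables reverses the order of the factors.

\emph{Wheel condition.} The map $\sigma(x)=1-1/x$ has order $3$, and $\zeta(x,\sigma x)=0$. In any ordering of $x,\sigma x,\sigma^2x$, the first element precedes its image. Hence a product of polynomials in one variable vanishes when three of its variables are $x,\sigma x,\sigma^2x$.

\emph{Elimination of a variable.} Let $\partial F$ be obtained by setting one variable of $F$ equal to $1$. From the values of $\zeta(x,1)$ and $\zeta(1,x)$ we get
\begin{equation}\label{eq:leibniz}
\partial(F*G)=\partial F*\big[\tfrac{x}{x-1}\big]G+\big[\tfrac1{1-x}\big]F*\partial G.
\end{equation}
In particular, if $F$ and $F'$ are products of functions of one variable which all vanish at $1$, then
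\begin{equation}\label{eq:outer}
\partial(F*G*F')=\big[\tfrac1{1-x}\big]F*\partial G*\big[\tfrac{x}{x-1}\big]F'.
\end{equation}

\begin{lemma}\label{lem:branch}
Let $c_1\leq c_2<\cdots<c_{h-1}\leq c_h$ be integers. Then
\[
\partial(x^{c_1}*\cdots*x^{c_h})=\sum x^{c'_1}*\cdots*x^{c'_{h-1}},
\]
where the sum is over strictly increasing sequences $c'$ with $c_i\leq c'_i\leq c_{i+1}$.
\end{lemma}

\begin{proof}
Put $\alpha_i=x^{c_i}/(1-x)$ and $\beta_i=x^{c_i+1}/(x-1)$. The product $(\alpha_1+\beta_2)*\cdots*(\alpha_{h-1}+\beta_h)$ is the above sum without the strictness condition. Strictness fails when $c'_{i-1}=c'_i=c_i$, and this cannot happen for two consecutive values of $i$. By~\eqref{eq:small} we have $x^{c_i}*x^{c_i}=\beta_i*\alpha_i$. Inclusion--exclusion therefore shows that imposing strictness removes exactly the words of the expanded product in which a $\beta$ is followed by an $\alpha$. What remains is $\sum_j\alpha_1*\cdots*\alpha_{j-1}*\beta_{j+1}*\cdots*\beta_h$, and by~\eqref{eq:leibniz} this is the left hand side.
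\end{proof}

\subsection{A multivariate expression}
From now on
\[
v=\frac{1-x}{x},\qquad y=x-1.
\]
Given $S$ and a complex number $l$, let $F_0$ be the number $1$ and define
\begin{equation}\label{eq:rec}
F_i=\partial\big(x^{1-i}*F_{i-1}*x^{l+i-1}\big),\qquad 1\leq i\leq n,
\end{equation}
where the first factor is omitted if $-i\notin S$ and the last one is omitted if $i\notin S$. Thus $F_i$ has $|S\cap\lb-i,i\rb|-i-1$ variables, and $F_n$ is a number. If the elements of $S$ are $-a_u<\cdots<-a_1<0<b_1<\cdots<b_{n-u}$, we also define
\[
W_S=v^{a_u-1}*\cdots*v^{a_1-1}*x^ly^{b_1-1}*\cdots*x^ly^{b_{n-u}-1}.
\]

\begin{prop}\label{prop:formula}
For every integer $l\geq1$ we have $w_l(S)=F_n=W_S(1,\ldots,1)$.
\end{prop}

\begin{proof}
Among the columns of row $i$, let $C_i$ (resp.\ $C'_i$) be the set of those whose entries in the rows $\geq i$ (resp.\ $>i$) sum to $1$. Row $i$ is the difference of the indicator functions of $C_i$ and $C_i'$. It alternates and has sum $1$ if and only if $C'_i$ interlaces $C_i$ as in Lemma~\ref{lem:branch}. Moreover $C_i$ is obtained from $C'_{i-1}$ by adding $1-i$ if $-i\in S$ and adding $l+i-1$ if $i\in S$, with $C'_0=C'_n=\emptyset$. The lemma now gives $w_l(S)=F_n$.

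Next,~\eqref{eq:outer} shows by induction on $i$ that, for any complex $l$,
\begin{equation}\label{eq:partial}
\partial^iW_S=\Big(\prod_{a_j>i}x^{-i}v^{a_j-1-i}\Big)*F_i*\Big(\prod_{b_j>i}x^{l+i}y^{b_j-1-i}\Big),
\end{equation}
where the products are $*$-products ordered as in $W_S$. The case $i=n$ is the second equality.
\end{proof}

The number $W_S(1,\ldots,1)$ depends polynomially on finitely many Taylor coefficients of $x^l$ at $1$. So we recover Aigner's theorem that $w_l(S)$ is a polynomial in $l$, and Proposition~\ref{prop:formula} holds for all complex $l$.

Call a function \emph{positive in $\lb a,b\rb$} if it is a nonempty sum of products $x^{c_1}*\cdots*x^{c_h}$ with $a\leq c_1<\cdots<c_h\leq b$. For $h=0$ this means a positive integer. Lemma~\ref{lem:branch} and~\eqref{eq:rec} give at once:

\begin{cor}\label{cor:pos}
Let $l$ be an integer with $l+2i\geq1$. If $F_i$ or $-F_i$ is positive in $\lb1-i,l+i-1\rb$, then $w_l(S)\neq0$. In particular, taking $i=1$, we have $w_l(S)\ne0$ for all integers $l\geq0$.
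\end{cor}

\section{The main results}\label{sec:results}

\subsection{Aigner's conjecture}
For $k\geq1$ let
\[
D_k(l)=\prod_{i=0}^{\fl{(k-1)/2}}(l+1+3i)_{k-2i}.
\]

\begin{conj}[{\cite[Section 6]{Aigner}}]\label{conj:aigner}
The polynomial $D_k(l)$ divides $w_l(S)$ if and only if $\lb-k,k\rb\subseteq S$.
\end{conj}

We quote this statement from memory and in our own notation; no proof below depends on its wording. As we recall it, Aigner states it for sets that are irreducible under a concatenation operation, and proves it for $k\leq2$. We will not need irreducibility.

\subsection{The factorization}

\begin{defi}[$m_p(k,r)$ and $D_{k,r}$]
For $1\leq k\leq r$ and $p\geq1$, let $m_p(k,r)$ be the number of integers $i\geq0$ such that
\begin{equation}\label{eq:range}
3i+1\leq p\leq\min\big(k+2i,\ \fl{(k+r)/2}+i\big).
\end{equation}
We set $D_{k,r}(l)=\prod_{p\geq1}(l+p)^{m_p(k,r)}$.
\end{defi}

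One has $D_{k,k}=D_k$. For $r\geq3k-2$ the polynomial $D_{k,r}$ no longer depends on $r$, and equals
\[
D_{k,\infty}(l)=\prod_{i=0}^{k-1}(l+1+3i)_{k-i}.
\]

\begin{thm}\label{th:main}
Let $1\leq k\leq r$. If $S$ contains $\lb-k,r\rb$ or $\lb-r,k\rb$, then $D_{k,r}(l)$ divides $w_l(S)$. In particular $D_k(l)$ divides $w_l(S)$ whenever $\lb-k,k\rb\subseteq S$.
\end{thm}

Summing over the sets with a given Motzkin path, we get a statement about the coarser refinement studied in~\cite{Aigner}.

\begin{cor}
If a Motzkin path starts with $k$ up steps, then the polynomial counting the trapezoids with this path is divisible by $D_k(l)$.
\end{cor}

\subsection{Optimality and the converse}

\begin{thm}\label{th:gcd}
Let $1\leq k\leq r$, and let $\Gamma_{k,r}$ be the monic greatest common divisor of the $w_l(S)$ with $\lb-k,r\rb\subseteq S$. Then $\Gamma_{k,r}$ divides $D_{k,\infty}$. Consequently $\Gamma_{k,r}=D_{k,r}$ for $r\geq3k-2$, and for every $r\ge k$ and $1\le p\leq k+1$ the multiplicity of $-p$ in $\Gamma_{k,r}$ is exactly $m_p(k,r)$.
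\end{thm}

The root $-k-1$ has multiplicity $\fl{k/3}$ in $D_{k,\infty}$ and $\fl{k/3}+1$ in $D_{k+1}$. So, however large $r$ is, some set containing $\lb-k,r\rb$ has a polynomial that is not divisible by $D_{k+1}$. This is the weak form of the converse announced above. For individual sets we have the following.

\begin{thm}\label{th:converse}
Let $p\in\{1,2,3\}$. If $S$ contains $\lb1-p,p-1\rb$ but not $\lb-p,p\rb$, then $w_{-p}(S)\neq0$. Hence Conjecture~\ref{conj:aigner} is true for $k\leq3$, and it is true for all $k$ if $\lb-3,3\rb\not\subseteq S$.
\end{thm}

\section{The function attached to an interval}\label{sec:stair}

The intervals $\lb-k,-1\rb$ and $\lb1,r\rb$ contribute to $W_S$ the factors $V_k$ and $[x^l]Y_r$, where
\[
V_k=v^{k-1}*\cdots*v*1,\qquad Y_r=1*y*\cdots*y^{r-1}.
\]
These two families are mirror images of each other, and $\partial Y_r=[x]Y_{r-1}$ by~\eqref{eq:outer}. We will use the notations
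\[
z=z(x)=x(1-x),\qquad z'=z(1/x),\qquad s=x+1/x,
\]
and $z_i,z'_i,s_i$ for their values at $x_i$. Define
\[
\theta^k_j(t)=t^j(1-t)^{\fl{3(k-1-j)/2}}\quad(0\le j<k),\qquad
\chi_k(t_1,\ldots,t_k)=\frac{\det\big(\theta^k_{j-1}(t_i)\big)_{1\leq i,j\leq k}}{\prod_{i<j}(t_j-t_i)},
\]
with $\chi_0=1$. For instance $\chi_1=\chi_2=1$ and $\chi_3=1-t_1t_2t_3$. Determinants of this kind are familiar from the work of Stroganov~\cite{Strog} and Okada~\cite{Okada} on the six-vertex model at a cube root of unity. Since $\deg\theta^k_j\leq k-1+\fl{(k-1)/2}$ and $\theta^k_j=t\,\theta^{k-1}_{j-1}$ for $j\geq1$, the symmetric polynomial $\chi_k$ satisfies
\begin{equation}\label{eq:chi}
\deg_{t_1}\chi_k\leq\fl{(k-1)/2},\qquad \chi_k(0,t_2,\ldots,t_k)=\chi_{k-1}(t_2,\ldots,t_k).
\end{equation}

\begin{prop}\label{prop:stair}
Let $u$ be a polynomial in one variable.
\begin{enumerate}
\item[(a)] $V_k=[x^{1-k}]\chi_k(z_1,\ldots,z_k)$.
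\item[(b)] If $\deg u\leq\fl{r/2}-1$, then $(x\,u(z))*Y_r=0$.
\item[(c)] If $\deg u\leq\fl{(r-1)/2}$, then $\partial\big((x\,u(z))*Y_r\big)=0$.
\end{enumerate}
\end{prop}

For the proof we put $a=x$, $b=1-x$ and $c=-1$, so that $a+b+c=0$.

\begin{lemma}\label{lem:span}
Let $f(x)$ be the value at $(a,b,c)$ of a homogeneous polynomial of degree $3k$ which is symmetric in $b$ and $c$. Then $\dfrac{f(x)-f(1-x)}{(1-2x)(1-z)}$ is a linear combination of $\theta^k_0(z),\ldots,\theta^k_{k-1}(z)$.
\end{lemma}

\begin{proof}
Let $E=-(ab+bc+ca)=1-z$, and note that $abc=-z$. We have the homogeneous relations $b+c=-a$, $bc=a^2-E$ and $a^3=Ea+abc$. Hence $f=I_0+I_1a+I_2a^2$, where $I_j$ is a combination of monomials $(1-z)^\alpha z^\beta$ with $2\alpha+3\beta=3k-j$. It follows that $f(x)-f(1-x)=(2x-1)(I_1+I_2)$. Every monomial of $I_1$ and $I_2$ has $\beta\leq k-1$ and $\alpha-1=\fl{3(k-1-\beta)/2}$.
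\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stair}]
Write $X_k=\chi_k(z_1,\ldots,z_k)$. Fix $k+1$ generic values $x_j$ and let $q(x)=\prod_{j=1}^{k+1}(x-x_j)(1-x_jx)$. Since $z_i-z_j=(x_i-x_j)(1-x_i-x_j)$, we have
\[
\prod_{j\neq i}(z_i-z_j)\,\zeta(x_j,x_i)=\frac{q(1-x_i)}{(1-2x_i)(1-z_i)}.
\]
For a rational function $\varphi$, define $\Theta$ by
\[
\Theta(z)=\frac{\varphi(x)q(1-x)-\varphi(1-x)q(x)}{(1-2x)(1-z)};
\]
this makes sense because the right hand side is invariant under $x\mapsto1-x$. As $q(x_i)=0$, expansion along the last column gives
\begin{equation}\label{eq:laplace}
X_k*\varphi=\frac{\det\big(\theta^k_0(z_i),\ldots,\theta^k_{k-1}(z_i),\Theta(z_i)\big)_{1\leq i\leq k+1}}{\prod_{i<j}(z_j-z_i)}.
\end{equation}
Observe that $q(1-x)=\pm\prod_j(b+x_jc)(c+x_jb)$ is symmetric in $b,c$ and has degree $2k+2$.

Take first $\varphi=x^k/(1-x)$. Lemma~\ref{lem:span}, applied to $f=a^{k+1}q(1-x)$, shows that $z\Theta(z)$ is a combination of the $\theta_j^{k+1}(z)$. The coefficient of $\theta^{k+1}_0$ is the value at $x=0$, namely $-q(0)=(-1)^k\prod_jx_j$. Multiplying row $i$ of~\eqref{eq:laplace} by $z_i$, we find
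\[
X_{k+1}=[1-x]\Big(X_k*\frac{x^k}{1-x}\Big)=[1-x]X_k*x^k.
\]
The functions $[x^{k-1}]V_k$ satisfy the same recursion and have the same initial value. This proves (a).

Take now $\varphi=a^{k-2-2i}(bc)^i$ with $0\leq2i\leq k-2$. By Lemma~\ref{lem:span} the last column in~\eqref{eq:laplace} is a combination of the others, so $X_k*\varphi=0$. By (a) this says that $V_k*\big(x^{-1-2i}(x-1)^i\big)=0$. The mirror image of this identity is $(xz^i)*Y_k=0$, which proves (b).

For (c), let $u=t^i$. If $i\geq1$, then~\eqref{eq:outer} gives $\partial((xz^i)*Y_r)=[x]\big((xz^{i-1})*Y_{r-1}\big)$, which vanishes by (b). If $i=0$, use (b) when $r\geq2$ and~\eqref{eq:small} when $r=1$.
\end{proof}

By (a), $X_k$ is a product of polynomials in one variable. The wheel condition therefore gives
\begin{equation}\label{eq:wheel}
\chi_k\big(z(x),z(\sigma x),z(\sigma^2x),t_4,\ldots,t_k\big)=0\qquad(k\geq3).
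\end{equation}

\section{The roots and their multiplicities}\label{sec:roots}

In this section we prove Theorem~\ref{th:main}. For a function $F$ depending holomorphically on $l$, let $\ord_{l_0}F$ be the smallest $j$ such that the coefficient of $(l-l_0)^j$ in $F$ is not identically zero. Put
\[
H_{k,r}=V_k*[x^l]Y_r.
\]

\begin{prop}\label{prop:key}
For $1\leq k\leq r$ and $p\geq1$ we have $\ord_{-p}\partial H_{k,r}\geq m_p(k,r)$.
\end{prop}

The theorem follows from this. By symmetry we may assume $\lb-k,r\rb\subseteq S$. Then $W_S=F*H_{k,r}*F'$, where all the factors of $F$ and $F'$ vanish at $1$. By~\eqref{eq:outer}, $\partial W_S$ is the product of $\partial H_{k,r}$ with two holomorphic functions. So $\partial W_S$ has order at least $m_p(k,r)$ at $l=-p$, and so does its value $w_l(S)$ at $(1,\ldots,1)$.

\subsection{Reduction to a rational identity}
Let $N=k+r$ and $m=m_p(k,r)$. For $J\subseteq\lb1,N\rb$ we write $x_J=\prod_{j\in J}x_j$, while $z_J$ and $s_J$ denote the families $(z_j)_{j\in J}$ and $(s_j)_{j\in J}$. For a subset $L$ with $k$ elements, set
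\[
\Omega_L=Y_r\big((x_q)_{q\notin L}\big)\prod_{i\in L,\,q\notin L}\zeta(x_i,x_q),\qquad h_L=x_L^{p-k+1}\chi_k(z_L)\,\Omega_L .
\]
With $l=-p-\varepsilon$, Proposition~\ref{prop:stair}(a) gives
\[
[x^{-l}]H_{k,r}=\sum_Lh_L\exp\Big(\varepsilon\sum_{i\in L}\log x_i\Big).
\]
The coefficient of $\varepsilon^j$ is a linear combination of monomials in the $\log x_i$. A monomial involving exactly the indices of a set $I$ has $|I|\leq j$, and its coefficient is a constant multiple of
\[
h^I=\sum_{L\supseteq I}h_L .
\]
We now set $x_N=1$, the other variables being generic. The monomials with $N\in I$ vanish, so Proposition~\ref{prop:key} is a consequence of the following lemma.

\begin{lemma}\label{lem:main}
If $|I|<m$ and $N\notin I$, then $h^I$ vanishes at $x_N=1$.
\end{lemma}

The rest of the section is its proof. We fix $I$, and until the last step $x_1,\ldots,x_N$ are algebraically independent numbers close to $1$.

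\subsection{An invariant polynomial}
We have $1-z=x(s-1)$ and $z^2=x^3(s-2)$. Therefore
\begin{equation}\label{eq:inv}
z^{2i}(1-z)^{p-1-3i}=x^{p-1}(s-2)^i(s-1)^{p-1-3i}.
\end{equation}
These are the invariants mentioned in the introduction: the left hand side exhibits the symmetry $x\mapsto1-x$, and the right hand side the symmetry $x\mapsto1/x$. Condition~\eqref{eq:range} says exactly that the exponent $p-1-3i$ is nonnegative, that the degree $p-1-2i$ in $s$ is at most $k-1$, and that the degree $p-1-i$ in $z$ is at most $\fl{(k+r)/2}-1$.

The $m$ polynomials~\eqref{eq:inv} allowed by~\eqref{eq:range} are linearly independent. Since $|I|<m$, a suitable combination of them yields polynomials $\psi$ and $g$, with $g$ monic, such that
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(z)=x^{p-1}g(s),\qquad g(s_i)=0\quad(i\in I),\\
\delta:=\deg g\leq k-1,\qquad\deg\psi\leq\fl{(k+r)/2}-1.
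\end{gathered}
\end{equation}
We choose them depending only on the $x_i$ with $i\in I$. Replacing $x$ by $1/x$ gives $\psi(z')=x^{1-p}g(s)$.

For $|K|=k-1$, let $\gamma(s_K)$ be the coefficient of $t^\delta$ in $\prod_{j\in K}(t-s_j)$. It has degree at most $1$ in each $s_j$, and it is constant if $\delta=k-1$. Thus
\begin{equation}\label{eq:gamma}
\delta+\deg_{s_j}\gamma\leq k-1.
\end{equation}
Extracting the coefficient of $t^\delta$ in the Lagrange interpolation formula for $g$, we obtain, for every $L\supseteq I$,
\begin{equation}\label{eq:lagrange}
1=\sum_{i\in L\setminus I}\frac{g(s_i)\,\gamma(s_{L\setminus i})}{\prod_{j\in L\setminus i}(s_i-s_j)}.
\end{equation}

\subsection{A linear functional}
Let
\[
\omega_{ij}=(x_i-x_j)(x_ix_j-1)=x_ix_j(s_i-s_j).
\]
For a family $U=(U_K)$ of polynomials in $t$, indexed by the sets $K\supseteq I$ with $k-1$ elements, define
\[
\langle U\rangle=\sum_{L\supseteq I}\Omega_L\sum_{i\in L\setminus I}\frac{x_i\,U_{L\setminus i}(z_i)}{\prod_{j\in L\setminus i}\omega_{ij}}.
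\]
Multiplying $h_L$ by~\eqref{eq:lagrange} shows that
\begin{equation}\label{eq:U}
h^I=\langle U\rangle\qquad\text{for}\qquad U_K(t)=x_K^{p-k+2}\,\gamma(s_K)\,\psi(t)\,\chi_k(t,z_K).
\end{equation}
From now on $U$ denotes this particular family.

Put $\Pi_K(t)=\prod_{j\in K}(t-z'_j)$. A direct computation gives $x_j^2(z_i-z'_j)=-\omega_{ij}\,\zeta(x_j,x_i)$. Grouping the terms according to $K=L\setminus i$, we get for any family $(u_K)$ of polynomials
\begin{equation}\label{eq:divisible}
\big\langle(\Pi_Ku_K)_K\big\rangle=(-1)^{k-1}\sum_{K\supseteq I}x_K^{-2}\prod_{j\in K,\,q\notin K}\zeta(x_j,x_q)\cdot\big((x\,u_K(z))*Y_r\big)\big((x_q)_{q\notin K}\big).
\end{equation}
Proposition~\ref{prop:stair} applies to the right hand side. Our $U_K$ is not divisible by $\Pi_K$, but this can be corrected without changing $\langle U\rangle$.

\begin{lemma}\label{lem:correction}
There is a family $C=(C_K)$ with $\langle C\rangle=0$ such that $\Pi_K$ divides $U_K-C_K$ and $\deg C_K\leq k-2+\fl{k/2}$.
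\end{lemma}

\begin{proof}
For $k=1$ take $C=0$. Assume $k\geq2$. For $M\supseteq I$ with $|M|=k-2$, consider the following function of a new variable $x$:
\[
R_M=x_M^{p-k+3}\,g(s)\,\gamma(s,s_M)\,\chi_k(z',z,z_M)\prod_{\mu\in M}\frac{s-s_\mu}{(z-z'_\mu)(z'-z'_\mu)}.
\]
We claim that $R_M$ is a polynomial in $s$ of degree at most $k-1$. We have
\begin{equation}\label{eq:conic}
z+z'=2+s-s^2,\qquad zz'=2-s.
\end{equation}
So $\chi_k(z',z,z_M)$ is a polynomial in $s$, and each denominator $(z-z'_\mu)(z'-z'_\mu)$ is a quadratic polynomial in $s$. Its two roots correspond to $x=1/x_\mu$ and $x=\sigma x_\mu$, and all these roots are distinct. The first is $s=s_\mu$, which cancels. At the second, $z=z(\sigma x_\mu)$ and $z'=z(1-1/x)=z(\sigma^2x_\mu)$, so $\chi_k(z',z,z_M)$ vanishes by~\eqref{eq:wheel}. Hence $R_M$ is a polynomial in $s$.

To bound its degree, let $x\to\infty$, so that $z=O(x^2)$ and $z'=O(1/x)$. Then $\chi_k(z',z,z_M)=O(x^{k-2})$. For even $k$ this is the first part of~\eqref{eq:chi}. For odd $k$, both parts of~\eqref{eq:chi} show that the coefficient of $z^{(k-1)/2}$ is divisible by $z'$, which gives the same bound. The product over $M$ is $O(x^{2-k})$, and the claim follows from~\eqref{eq:gamma}.

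By~\eqref{eq:conic}, the expressions $(z+z')^j$ and $(z+z')^jzz'$ have degrees $2j$ and $2j+1$ in $s$. So there is a symmetric polynomial $Q_M(t,t')$, of degree at most $\fl{k/2}$ in each variable, with $Q_M(z',z)=R_M$. For $j\in K\setminus I$ and $M=K\setminus j$, we define
\[
C_{K,j}(t)=x_j\,Q_M(t,z_j)\prod_{\mu\in M}\frac{(t-z'_\mu)(z_j-z'_\mu)}{\omega_{j\mu}},\qquad C_K=\sum_{j\in K\setminus I}C_{K,j}.
\]
The degree of $C_K$ is as required.

The polynomial $C_{K,j}$ vanishes at $z'_\mu$ for $\mu\in K\setminus j$. Using $\omega_{j\mu}=x_jx_\mu(s_j-s_\mu)$ and $\psi(z'_j)=x_j^{1-p}g(s_j)$, we find
\[
C_{K,j}(z'_j)=x_j^{3-k}x_M^{p-k+2}\,g(s_j)\,\gamma(s_K)\,\chi_k(z'_j,z_K)=U_K(z'_j).
\]
For $j\in I$ we have $C_K(z'_j)=0$, and also $U_K(z'_j)=0$ because $g(s_j)=0$. Therefore $\Pi_K$ divides $U_K-C_K$.

Finally, the coefficient of $\Omega_L$ in $\langle C\rangle$ is the sum, over ordered pairs of distinct $i,j\in L\setminus I$, of
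\[
\frac{x_ix_j\,Q_M(z_i,z_j)}{\omega_{ij}}\prod_{\mu\in M}\frac{(z_i-z'_\mu)(z_j-z'_\mu)}{\omega_{i\mu}\,\omega_{j\mu}},\qquad M=L\setminus\{i,j\}.
\]
This expression is antisymmetric in $i$ and $j$, so $\langle C\rangle=0$.
\end{proof}

\subsection{End of the proof}
Let $u_K$ be the quotient in the Euclidean division of $U_K$ by $\Pi_K$. By Lemma~\ref{lem:correction}, $(U_K-C_K)/\Pi_K$ is a polynomial, and it differs from $u_K$ by a polynomial of degree at most $\fl{k/2}-1\leq\fl{r/2}-1$. By Proposition~\ref{prop:stair}(b), this difference contributes nothing to~\eqref{eq:divisible}. So $h^I=\langle U-C\rangle$ equals the right hand side of~\eqref{eq:divisible}, with the quotients $u_K$ just defined.

This is an identity of rational functions of $x_N$. Since $\Pi_K$ is monic and $\psi$ does not depend on $x_N$, every term is regular at $x_N=1$. We show that every term vanishes there.

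If $N\notin K$, then~\eqref{eq:chi} and~\eqref{eq:psi} give
\[
\deg u_K\leq\fl{\tfrac{k+r}2}-1+\fl{\tfrac{k-1}2}-(k-1)\leq\fl{\tfrac{r-1}2},
\]
and the term vanishes at $x_N=1$ by Proposition~\ref{prop:stair}(c).

If $N\in K$, then $z_N=0$ at $x_N=1$, and $\chi_k$ becomes $\chi_{k-1}$. After this specialization
\[
\deg u_K\leq\fl{\tfrac{k+r}2}-1+\fl{\tfrac{k-2}2}-(k-1)\leq\fl{\tfrac r2}-1,
\]
and the term vanishes by Proposition~\ref{prop:stair}(b). This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{th:main}.\qed

\section{Optimality and the converse}\label{sec:converse}

\subsection{The greatest common divisor}
We prove Theorem~\ref{th:gcd}. For $0\le k\leq r$ let $G_{k,r}(l)=\partial^rH_{k,r}$, a function of $k$ variables. By~\eqref{eq:partial}, it is the function $F_r$ of any set $S$ with $S\cap\lb-r,r\rb=\lb-k,r\rb$.

\begin{lemma}\label{lem:upper}
If $r$ is odd and $r\geq2k$, then $\ord_{l_0}G_{k,r}\leq\ord_{l_0}D_{k,\infty}$ for every $l_0\in\mathbb C$.
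\end{lemma}

\begin{proof}
We use induction on $k$, starting from $G_{0,r}=D_{0,\infty}=1$. Let $k\geq1$. If $l_0$ is a nonnegative integer, then $G_{k,r}(l_0)\neq0$ by Corollary~\ref{cor:pos}, so we exclude this case. By~\eqref{eq:outer},
\[
\partial H_{k,r}=[x^{-1}]V_{k-1}*\frac{1-x^{l+1}}{1-x}*[x^{l+1}]Y_{r-1}.
\]
Single out one variable $x$, and sort the terms according to the factor that receives it. After applying $\partial^{r-1}$ to the other variables, we obtain
\[
G_{k,r}=A(x;l)+x^{l+1}B(x;l).
\]
Here $A$ and $B$ are rational in $x$ and holomorphic in $l$. By Proposition~\ref{prop:stair}(a) and its mirror image, $x^{k-1}A$ and $B$ are regular at $x=0$.

We compute $B(0;l)$. Since $r-1$ is even and positive, $Y_{r-1}=[x^{r-2}]\chi_{r-1}(z'_1,\ldots,z'_{r-1})$ vanishes at $x_1=0$ by~\eqref{eq:chi}. So only the middle factor contributes. As $\zeta(x,0)=-v$ and $\zeta(0,x)=1/x$, we get
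\[
B(0;l)=-\partial^{r-1}\big([-v/x]V_{k-1}*[x^l]Y_{r-1}\big)=(-1)^k[x^{-2}]G_{k-1,r-2}(l+3),
\]
where the second equality uses~\eqref{eq:outer} once.

Let $\nu=\ord_{l_0}B$ and $\nu'=\ord_{l_0}B(0;l)$, so that $\nu\leq\nu'$. Write $A_j$ and $B_j$ for the coefficients of $(l-l_0)^j$. The coefficient of $(l-l_0)^{\nu+1}$ in $G_{k,r}$ is
\[
A_{\nu+1}+x^{l_0+1}\big(B_{\nu+1}+B_\nu\log x\big),
\]
which is nonzero because of the logarithm. Thus $\ord_{l_0}G_{k,r}\leq\nu+1\leq\nu'+1$.

Suppose moreover that $l_0\notin\lb-k,-1\rb$. We claim that $\ord_{l_0}G_{k,r}\leq\nu'$. This is clear if $\nu<\nu'$. If $\nu=\nu'$, the coefficient of $(l-l_0)^\nu$ is $A_\nu+x^{l_0+1}B_\nu$, with $B_\nu(0)\neq0$. It is nonzero when $l_0$ is not an integer, since $x^{l_0}$ is then not rational. It is also nonzero when $l_0$ is an integer smaller than $-k$, since $A_\nu=O(x^{1-k})$ at $0$.

The lemma now follows by induction, because $D_{k,\infty}(l)=(l+1)_k\,D_{k-1,\infty}(l+3)$.
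\end{proof}

\begin{lemma}\label{lem:separate}
For $1\le k\leq r$ and $l_0\in\mathbb C$, there is a set $S\supseteq\lb-k,r\rb$ such that $\ord_{l_0}w_l(S)=\ord_{l_0}G_{k,r}$.
\end{lemma}

\begin{proof}
Let $G$ be the first nonzero coefficient of $G_{k,r}$ in powers of $l-l_0$. Expand $G$ in Schur polynomials in $y_1,\ldots,y_k$, where $y_i=x_i-1$. Choose a partition $\lambda$ of minimal size whose coefficient $c_\lambda$ is nonzero. Take $h\geq\lambda_1$, and let $\beta_1<\cdots<\beta_h$ be the complement of $\{\lambda_j+k-j:1\le j\le k\}$ in $\lb0,k+h-1\rb$. Then
\[
S=\lb-k,r\rb\cup\{r+1+\beta_1,\ldots,r+1+\beta_h\}
\]
is a centred Catalan set, because only $k$ elements of $\lb1,k+r+h\rb$ are missing from it. By~\eqref{eq:partial}, $\ord_{l_0}w_l(S)\geq\ord_{l_0}G_{k,r}$, and the coefficient of $w_l(S)$ at the latter order is the value at $(1,\ldots,1)$ of
\[
G*x^{l_0+r}y^{\beta_1}*\cdots*x^{l_0+r}y^{\beta_h}.
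\]
We have $\zeta(x_i,x_j)=(1+O(y))/(y_j-y_i)$. So this product is an antisymmetric power series divided by the Vandermonde determinant of $y_1,\ldots,y_{k+h}$. By the minimality of $\lambda$, its value at $y=0$ is $\pm c_\lambda$ plus the contributions of the other partitions $\kappa$ of the same size. These contributions vanish, since some $\kappa_j+k-j$ then equals some $\beta_i$, or else the exponents are not $0,\ldots,k+h-1$. Hence the value is $\pm c_\lambda\neq0$.
\end{proof}

Apply the two lemmas with an odd integer $r'\geq\max(r,2k)$ in place of $r$. A set containing $\lb-k,r'\rb$ contains $\lb-k,r\rb$, so $\Gamma_{k,r}$ divides $D_{k,\infty}$. The other assertions of Theorem~\ref{th:gcd} follow from Theorem~\ref{th:main}, since $D_{k,r}$ and $D_{k,\infty}$ have the same multiplicity at $-p$ for $p\leq k+1$.\qed

\subsection{The first three roots}
We prove Theorem~\ref{th:converse}, leaving aside the trivial case $S=\{0\}$. Put $l=-p$. By Corollary~\ref{cor:pos}, it is enough to check that $F_p$ or $-F_p$ is positive in $\lb1-p,-1\rb$. By hypothesis, at most one of the two outer factors is present in~\eqref{eq:rec} for $i=p$.

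For $p=1$, $F_1$ is the number $1$.

For $p=2$ we have $F_1=\partial(1*x^{-2})=-x^{-1}$. Both possible outer factors equal $x^{-1}$, so $F_2$ is $-x^{-1}$ or the number $-1$.

For $p=3$ we have $F_1=-x^{-2}-x^{-1}$. From~\eqref{eq:leibniz} and~\eqref{eq:small} one finds $\partial(x*1*1)=-1$ and $\partial(x*x*1)=-x_1x_2$. Therefore
\[
F_2=\partial\big(x^{-1}*F_1*x^{-2}\big)=\frac{1+x_1x_2}{x_1^2x_2^2}=x^{-2}*x^{-1}.
\]
The possible outer factors are $x^{-2}$ on the left and $x^{-1}$ on the right. By Lemma~\ref{lem:branch}, $F_3$ is $x^{-2}*x^{-1}$ or $x^{-2}+x^{-1}$.

Finally, suppose that $\lb-k,k\rb\not\subseteq S$, and let $p\leq k$ be minimal such that $\lb-p,p\rb\not\subseteq S$. If $p\leq3$, then $-p$ is a root of $D_k$ but not of $w_l(S)$. Together with Theorem~\ref{th:main}, this gives the last assertion.\qed

\section{Further questions}

\subsection{The converse for individual sets}
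To complete the proof of Conjecture~\ref{conj:aigner}, it would suffice to show the following: if $S$ contains $\lb-k,k\rb$ but not $\lb-k-1,k+1\rb$, then $-k-1$ has multiplicity exactly $\fl{k/3}$ in $w_l(S)$. Theorem~\ref{th:gcd} shows that some such sets have this property. For $k\geq3$ the question concerns a derivative in $l$. Logarithms then enter the functions $F_i$, and Corollary~\ref{cor:pos} no longer applies.

\subsection{Other roots}
We expect that $\Gamma_{k,r}=D_{k,r}$ also holds for $k\leq r<3k-2$. Individual polynomials have further integer roots, such as $-6$ and $-7$ in Appendix~\ref{app:ex}. These are not explained by our argument, and a rule for them would be the next step towards the full description that Aigner asked for.

\appendix

\section{Examples}\label{app:ex}

Here are the polynomials of four small intervals.
\begin{align*}
w_l(\lb-1,1\rb)&=l+1,\\
w_l(\lb-1,2\rb)&=\tfrac12(l+1)(l+4),\\
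w_l(\lb-2,2\rb)&=\tfrac1{12}(l+1)(l+2)(l+6)(l+7),\\
w_l(\lb-2,3\rb)&=\tfrac1{144}(l+1)(l+2)(l+7)(l^3+23l^2+168l+360).
\end{align*}
The last one does not vanish at $-4$, whereas $D_{2,4}(l)=(l+1)(l+2)(l+4)$. So the term $\fl{(k+r)/2}+i$ in~\eqref{eq:range} cannot be dropped. Multiple roots appear from $k=4$ on:
\begin{align*}
D_3(l)&=(l+1)(l+2)(l+3)(l+4),\\
D_4(l)&=(l+1)(l+2)(l+3)(l+4)^2(l+5),\\
D_5(l)&=(l+1)(l+2)(l+3)(l+4)^2(l+5)^2(l+6)(l+7).
\end{align*}

\end{document}
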